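# Continuity of Calderón projections by a Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booß-Bavnbek, Deng, Zhou and Zhu proved that the orthogonal Calderón projections of a continuous family of elliptic operators of any order are norm continuous on every Sobolev space of the boundary, provided the spaces of inner solutions have constant dimension. We give a short proof. Near a parameter value $a$ we show that
$$C(A_b)=R\,\bigl(1+L(T_b-T_a)\bigr)^{-1}L\,\iota ,$$
where $T_b$ is real-linear in $A_b$ and the other operators do not depend on $b$. The formula also gives a Lipschitz bound and smooth or real-analytic dependence on parameters.

## 1. The theorem

Let $M$ be a compact smooth Riemannian manifold with boundary $\Sigma$ and inward normal field $\nu$. Let $E,F$ be Hermitian bundles with metric connections, and fix $d\ge1$. We omit the bundles from the notation when they are clear.

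On $\Sigma$ put $\Phi=(1+\nabla^t\nabla)^{1/2}$, and let $\mathcal H^s_E=H^s(\Sigma;(E|_\Sigma)^d)$ with norm $\|\Phi^sf\|_{L^2}$. The traces and the homogenized Cauchy trace of a section $u$ are
$$\gamma^ju=(\nabla_\nu^ju)|_\Sigma,\qquad \rho u=\bigl(\Phi^{\frac{d-1}2-j}\gamma^ju\bigr)_{0\le j<d}.$$
For every integer $k\ge d$, the map $\rho:H^k(M)\to\mathcal H^{k-d/2}$ is bounded and onto. We write $(\cdot,\cdot)$ for $L^2$ products and for the duality between $\mathcal H^{-s}$ and $\mathcal H^s$.

Let $A:C^\infty(M;E)\to C^\infty(M;F)$ be an elliptic differential operator of order $d$, with formal adjoint $A^t$. Green's formula [8, Proposition 11.3] reads
$$(Au,v)-(u,A^tv)=(J\rho u,\rho v),\qquad u,v\in H^d(M).\tag{1}$$
The Green operator $J$ is a skew-triangular matrix of operators of order $0$. Up to nonzero constants and powers of $\Phi$, its skew-diagonal entries are the principal symbol of $A$ at the conormal, which is invertible. Hence $J:\mathcal H^s_E\to\mathcal H^s_F$ and $J^t:\mathcal H^s_F\to\mathcal H^s_E$ are isomorphisms for all $s$. The Green operator of $A^t$ is $-J^t$.

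A section $u\in L^2(M;E)$ is a *weak solution of $Au=0$ with Cauchy data* $f\in\mathcal H_E^{-d/2}$ if
$$(u,A^t\varphi)=-(Jf,\rho\varphi)\qquad\text{for all }\varphi\in H^d(M;F).\tag{2}$$
This is Green's formula on the maximal domain: it says that $u\in\ker A_{\max}$ and that $f$ is the weak trace of $u$. These $f$ form the *Cauchy data space* $\Lambda(A)$. The space of *inner solutions* is
$$Z(A)=\{u\in H^d(M;E): Au=0,\ \rho u=0\}.$$

The *orthogonal Calderón projection* $C=C(A)$ is the operator, bounded on every $\mathcal H^s_E$, such that
$$C^2=C=C^t,\qquad C\,\mathcal H_E^{-d/2}=\Lambda(A).\tag{3}$$
It exists by the theorem of Calderón and Seeley [6, 13] and the orthogonalization in [5, Lemma 12.8]. As in [1], its existence is presupposed by the theorem below. We use nothing about its construction or its symbol.

**Theorem.** *Let $B$ be a topological space and $(A_b)_{b\in B}$ a family of elliptic differential operators of order $d$ from $E$ to $F$, with Green operators $J_b$. Let $k\ge d$ be an integer and put $r=k-d/2$. Assume:*

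*(i) the operators $A_b,\,A_b^t:H^k(M)\to H^{k-d}(M)$ and $J_b^t:\mathcal H^r_F\to\mathcal H^r_E$ are norm continuous in $b$;*

*(ii) $\dim Z(A_b)$ and $\dim Z(A_b^t)$ do not depend on $b$.*

*Then $b\mapsto C(A_b)$ is continuous in the operator norm of $\mathcal H^s_E$ for $|s|\le r$. In particular, if (i) holds for every integer $k\ge d$, the conclusion holds for every $s\in\mathbb R$.*

This contains the main theorem of [1] (Theorem 1.2 there), which assumes (i) for all real $k\ge d$. Our $\rho$, $J$, $C(A)$, $Z(A)$, $Z(A^t)$ are denoted there by $\tilde\rho^d$, $\tilde J$, $C^{\rm ort}(A)$, $Z_{+,0}(A)$, $Z_{-,0}(A)$.

## 2. Earlier work and what is new

Continuity of Cauchy data spaces or Calderón projections was proved for Dirac-type operators and their perturbations in [9, 12], for certain perturbations of symmetric operators in [3], and for general first-order operators in [2, 4]. The recent preprint [14] states smooth dependence for Dirac-type families, obtained by inversion on a fixed domain.

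For arbitrary order and all real $s$, the only proof I know is that of Booß-Bavnbek, Deng, Zhou and Zhu [1]. It has four parts.

1. The theory of well-posed pseudodifferential boundary conditions (symbol criterion, Fredholm property, adjoints, higher regularity) identifies the cokernel of $A_b$ and the range of $C(A_b)$ in high Sobolev orders.
2. Neubauer's theory of sums and intersections of closed subspaces gives gap continuity, first of $\ker A_b$ and then of the Cauchy data spaces.
3. Estimates for angular distances turn gap continuity of ranges and kernels into norm continuity of projections.
4. Duality and interpolation give the remaining Sobolev orders.

The proof below keeps part 4 and needs none of parts 1–3. The new step is to read off $C(A)$ from a generalized inverse of the single operator
$$T(u,v)=(Au,\;A^tv,\;\rho u+J^t\rho v),$$
which acts between Hilbert spaces that do not depend on $A$. Dependence on the parameter then reduces to a Neumann series and a dimension count. The resulting formula (6) also gives the bound (7) and the higher regularity in Section 6, which are not proved in [1].

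Two ideas are borrowed, and both are proved here in the form needed. For $d=1$ and with a homogeneous boundary condition, $T$ is essentially the invertible double of Booß-Bavnbek, Lesch and Zhu [4], which was inspired by [9]. The computation of its kernel is theirs, but they study parameter dependence through Poisson operators and sectorial projections. Lemma 2(a) is a form of the known duality between $\Lambda(A)$ and $\Lambda(A^t)$; see [7, Proposition 2.1.1] and [1, Section 2.4].

## 3. Standard facts

Besides (1), (3), Sobolev extension and Rellich's theorem, we use three textbook facts. Attach an open outer collar to $M$ to obtain a manifold $M'$ without boundary, and extend the bundles and metrics. Write $w^0$ for the extension by zero to $M'$ of a section $w$ on $M$.

**(F1) Traces** [11, Chapter 1]. For an integer $m\ge0$, the map
$$(\gamma^j)_{j<m}:H^m(M)\to\bigoplus_{j<m}H^{m-j-1/2}(\Sigma)$$
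is bounded and onto. A section $w\in H^m(M)$ lies in its kernel if and only if $w^0\in H^m_{\rm loc}(M')$.

**(F2) Interior parametrix** [10, Section 18.1]. Extend the coefficients of $A$ smoothly, and shrink the collar so that $A$ is elliptic on $M'$. There is a properly supported operator $Q$, continuous $H^m_{\rm loc}(M')\to H^{m+d}_{\rm loc}(M')$ for all $m$, such that $AQ-1$ and $QA-1$ have smooth kernels. In particular, $Au\in H^m_{\rm loc}$ implies $u\in H^{m+d}_{\rm loc}$.

We apply (F2) to one operator at a time, so no uniformity in $b$ is required.

**(F3) Interpolation.** If $r\ge 0$ and $D\in\mathcal B(\mathcal H^r)$ is symmetric for the $L^2$ product, then $D$ extends to $\mathcal H^s$ for $|s|\le r$, and
$$\|D\|_{\mathcal B(\mathcal H^s)}\le\|D\|_{\mathcal B(\mathcal H^r)}.$$
Indeed, the dual of $D$ is an extension of $D$ to $\mathcal H^{-r}$ with the same norm, and $\mathcal H^s$ is a complex interpolation space between $\mathcal H^{r}$ and $\mathcal H^{-r}$ [11, Chapter 1].

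## 4. Two lemmas on a single operator

Throughout, $k\ge d$ is an integer and $r=k-d/2$.

**Lemma 1.** *Let $A$ be elliptic of order $d$.*

*(a) The operator $A:H^k(M)\to H^{k-d}(M)$ has closed range.*

*(b) If $u$ is a weak solution with Cauchy data $f\in\mathcal H^r$, then $u\in H^k(M)$, $Au=0$ and $\rho u=f$.*

*(c) The space $Z(A)$ is finite-dimensional and lies in every $H^k(M)$.*

*Proof.* (a) Let $e$ be a continuous extension operator from $H^{k-d}(M)$ to $H^{k-d}_{\rm loc}(M')$, and put $Ph=(Qeh)|_M\in H^k(M)$. Then $AP=1+K$, where $K$ is smoothing and hence compact on $H^{k-d}(M)$. So the range of $A$ contains a closed subspace of finite codimension, and is therefore closed.

(b) We first find $w\in H^k(M)$ with $\rho w=f$ and $\gamma^iAw=0$ for $0\le i<k-d$. Expanding $A$ in powers of $\nabla_\nu$ gives
$$\gamma^iAw=\alpha\,\gamma^{d+i}w+\sum_{j<d+i}D_{ij}\gamma^jw .$$
Here $\alpha$ is a bundle map, invertible by ellipticity, and $D_{ij}$ is a differential operator on $\Sigma$ of order at most $d+i-j$. Define recursively
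$$w_j=\Phi^{j-\frac{d-1}2}f_j\quad(j<d),\qquad w_{d+i}=-\alpha^{-1}\sum_{j<d+i}D_{ij}w_j\quad(0\le i<k-d).$$
Then $w_j\in H^{k-j-1/2}(\Sigma)$ for all $j<k$. By (F1) there is $w\in H^k(M)$ with $\gamma^jw=w_j$, and this $w$ has the required properties. By (F1) again, $(Aw)^0\in H^{k-d}_{\rm loc}(M')$.

Since $\rho w=f$, formulas (1) and (2) give $(w-u,A^t\varphi)=(Aw,\varphi)$ for all $\varphi\in H^d(M)$. Taking for $\varphi$ the restrictions of test sections on $M'$, we obtain
$$A(w-u)^0=(Aw)^0\quad\text{on }M'.$$
By (F2), $(w-u)^0\in H^k_{\rm loc}(M')$. Thus $u\in H^k(M)$ and $Au=0$, and (F1) gives $\rho u=\rho w=f$.

(c) Elements of $Z(A)$ are weak solutions with Cauchy data $0$, so by (b) they lie in every $H^k$. Thus $Z(A)$ is a closed subspace of both $H^d$ and $H^{d+1}$, and the two norms are equivalent on it. By Rellich's theorem it is finite-dimensional. ∎

Now consider the Hilbert spaces
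$$X=H^k(M;E)\oplus H^k(M;F),\qquad Y=H^{k-d}(M;F)\oplus H^{k-d}(M;E)\oplus\mathcal H^r_E,$$
and the bounded operators $T:X\to Y$, $\;R:X\to\mathcal H_E^r$, $\;\iota:\mathcal H_E^r\to Y$ given by
$$T(u,v)=(Au,\;A^tv,\;\rho u+J^t\rho v),\qquad R(u,v)=\rho u,\qquad \iota f=(0,0,f).\tag{4}$$
Only $T$ depends on $A$.

**Lemma 2.**

*(a) For every $f\in\mathcal H^r_E$ there is $x\in X$ with $Tx=\iota f$ and $Rx=Cf$.*

*(b) The range of $T$ is closed.*

*(c) $\ker T=Z(A)\oplus Z(A^t)$. In particular, $R$ vanishes on $\ker T$.*

*Proof.* (a) By (3), $Cf\in\Lambda(A)\cap\mathcal H^r$. Lemma 1(b) gives $u\in H^k$ with $Au=0$ and $\rho u=Cf$.

Put $g=f-Cf\in\mathcal H^r$. If $\varphi\in H^d(M;E)$ and $A\varphi=0$, then $\rho\varphi\in\Lambda(A)$, so
$$(\rho\varphi,g)=(C\rho\varphi,g)=(\rho\varphi,Cg)=0.$$
Thus the bounded functional $\varphi\mapsto(\rho\varphi,g)$ vanishes on the kernel of $A:H^d\to L^2$. This operator has closed range by Lemma 1(a), so the functional factors through a bounded functional on that range. By the Riesz theorem there is $v\in L^2(M;F)$ with
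$$(A\varphi,v)=(\rho\varphi,g)\qquad\text{for all }\varphi\in H^d(M;E).$$
The complex conjugate of this identity is (2) for $A^t$, whose Green operator is $-J^t$, with Cauchy data $(J^t)^{-1}g\in\mathcal H^r$. Lemma 1(b), applied to $A^t$, gives $v\in H^k$, $A^tv=0$ and $J^t\rho v=g$. Take $x=(u,v)$.

(b) By (a), the range of $T$ contains $0\oplus0\oplus\mathcal H_E^r$. It therefore equals $AH^k\oplus A^tH^k\oplus\mathcal H_E^r$, which is closed by Lemma 1(a).

(c) If $T(u,v)=0$, then (1) gives
$$0=(\rho u,J^t\rho v)=-\|\rho u\|^2_{L^2}.$$
Hence $\rho u=0$, and then $\rho v=0$ because $J^t$ is injective. So $u\in Z(A)$ and $v\in Z(A^t)$. Conversely, $Z(A)\oplus Z(A^t)$ lies in $X$ by Lemma 1(c), and $T$ vanishes on it. ∎

## 5. Proof of the theorem

Write $C_b=C(A_b)$, and let $T_b$ be the operator (4) for $A_b$. By (i), $T_b$ is norm continuous in $b$. By (ii) and Lemmas 1(c) and 2(c), $\dim\ker T_b$ is finite and constant.

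Fix $a\in B$, and let $\Pi$ be the orthogonal projection of $X$ onto $\ker T_a$. Since $T_a$ has closed range, there is a bounded operator $L:Y\to X$ with $LT_a=1-\Pi$. To obtain it, invert $T_a:(\ker T_a)^\perp\to\operatorname{ran}T_a$ and extend by zero on a closed complement of the range. Put
$$U_b=LT_b+\Pi=1+L(T_b-T_a).$$
On the neighbourhood of $a$ where $\|L\|\,\|T_b-T_a\|<\frac12$, the Neumann series shows that $U_b$ is invertible, with $\|U_b^{-1}\|\le2$.

On $\ker T_b$ we have $U_b=\Pi$. So $U_b$ maps $\ker T_b$ injectively into $\ker T_a$, and hence onto $\ker T_a$, because the dimensions agree. Therefore $U_b^{-1}\Pi$ takes its values in $\ker T_b$, where $R$ vanishes. It follows that
$$R=RU_b^{-1}(LT_b+\Pi)=RU_b^{-1}LT_b .\tag{5}$$

Given $f\in\mathcal H^r_E$, Lemma 2(a) provides $x$ with $T_bx=\iota f$ and $Rx=C_bf$. Applying (5) to $x$ gives
$$\boxed{\,C_b=R\,\bigl(1+L(T_b-T_a)\bigr)^{-1}L\,\iota\quad\text{on }\mathcal H_E^r.\,}\tag{6}$$

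In particular, $C_b-C_a=-RU_b^{-1}L(T_b-T_a)L\iota$. Since $C_b-C_a$ is symmetric, (F3) yields
$$\|C_b-C_a\|_{\mathcal B(\mathcal H^s)}\le2\,\|R\|\,\|L\|^2\,\|T_b-T_a\|\qquad(|s|\le r).\tag{7}$$
The right side tends to $0$ as $b\to a$, and $a$ was arbitrary.

If (i) holds for every $k$, then for a given $s\in\mathbb R$ we choose $k\ge d$ with $k-d/2\ge|s|$. This proves the theorem. ∎

## 6. Two further consequences

**Corollary (higher regularity).** *In the theorem, let $B$ be an open subset of $\mathbb R^p$. If the three families in (i) are of class $C^m$, smooth, or real-analytic, then so is $b\mapsto C(A_b)\in\mathcal B(\mathcal H^s_E)$ for $|s|\le r$.*

*Proof.* For $s=r$ this follows from (6), because operator inversion is analytic. The $L^2$-symmetric operators form a closed real subspace of $\mathcal B(\mathcal H^r)$. By (F3), extension is a bounded real-linear map from this subspace to $\mathcal B(\mathcal H^s)$. ∎

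The appendix of [1] proves continuity at a point under a weaker form of (ii). The same argument covers that result.

**Proposition.** *Assume (i), fix $a\in B$, and put*
$$N_b=\{u\in H^d:\rho u=0,\ A_bu\in Z(A_a^t)\}\ \oplus\ \{v\in H^d:\rho v=0,\ A_b^tv\in Z(A_a)\}.$$
*If $\dim N_b=\dim Z(A_a)+\dim Z(A_a^t)$ for $b$ near $a$, then (6) and (7) hold near $a$ for a suitable choice of $L$.*

*Proof.* If $u\in H^d$ and $\rho u=0$, then $Au^0=(Au)^0$ by (F1). Applying (F2), we see first that elements of $Z(A_a)$ and $Z(A_a^t)$ have smooth extensions by zero, and then that elements of $N_b$ do. So $N_b\subset X$.

By (1), $Z(A_a^t)$ is $L^2$-orthogonal to $A_aH^k$, and $Z(A_a)$ is $L^2$-orthogonal to $A_a^tH^k$. Hence the finite-dimensional space $W=Z(A_a^t)\oplus Z(A_a)\oplus0\subset Y$ meets $\operatorname{ran}T_a$ only in $0$. In the definition of $L$, choose the complement of the range to contain $W$.

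Since $T_bN_b\subset W$, both $LT_b$ and $R$ vanish on $N_b$. Moreover, $\dim N_b=\dim\ker T_a$. These are the only properties of $\ker T_b$ used to derive (5), so Section 5 applies with $N_b$ in its place. ∎
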